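\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\rn{\mathbb R^n}
\newcommand\ld{\mathcal L}
\newcommand\eps{\varepsilon}
\newcommand\dv{\operatorname{div}}

\title[Elliptic estimates with optimized constants]
{A short proof of the elliptic Lipschitz and $C^{1,\alpha}$ estimates with optimized constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sirakov and Souplet determined how the constants in the Lipschitz and $C^{1,\alpha}$ estimates for divergence form elliptic operators depend on the coefficients and on the size of the domain. Their proof combines duality, a boundary Harnack inequality and an eigenvalue bound. We give a short proof which uses only the interior De Giorgi--Moser inequalities and the local Schauder estimate, in balls of one fixed size. It also gives the optimized $L^\infty$ bound for measurable leading coefficients, which they left open, and it replaces the geodesic diameter of the domain by its inradius.
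\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with a priori bounds for the operator
\be\label{defL}
\ld u=\dv(A(x)\nabla u+b_1(x)u)+b_2(x)\cdot\nabla u+c(x)u
\ee
in a bounded open set $\Omega\subset\rn$, $n\ge2$. The bounds apply to weak subsolutions,
\be\label{sub}
v\in H^1(\Omega),\qquad -\ld v\le f\ \text{ in }\Omega,\qquad v^+\in H^1_0(\Omega),
\ee
and to weak solutions of the Dirichlet problem,
\be\label{dir}
u\in H^1_0(\Omega),\qquad -\ld u=f\ \text{ in }\Omega.
\ee
The matrix $A$ is always measurable and, for some $\Lambda\ge\lambda>0$,
\be\label{ell}
A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|\qquad(\xi\in\rn).
\ee
Throughout, $n<q\le\infty$ and $p=q/2$. We work at two levels of regularity:
\begin{gather}
b_1,b_2\in L^q(\Omega),\qquad c\in L^p(\Omega);\label{rough}\\
A,b_1\in C^\alpha(\overline\Omega),\qquad b_2,c\in L^q(\Omega).\label{smooth}
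\end{gather}
Under the sign condition
\be\label{sign}
\dv b_1+c\le0\quad\text{in }\mathcal D'(\Omega),
\ee
the classical theory gives an $L^\infty$ bound at the first level (the Stampacchia--Trudinger maximum principle) and a $C^{1,\alpha}$ bound at the second. The main theorem of Sirakov and Souplet \cite{SS} gives the optimal form of the constants under \eqref{smooth}. Our purpose is to show that \emph{this theorem follows in a few lines from local estimates whose constants need not be known}.

\medskip

We now set up the notation, which follows \cite{SS}. The exponents $\bar\alpha\in(0,1]$ and $0<\alpha<\min\{1-n/q,\bar\alpha\}$ are fixed, $\bar\alpha$ being the H\"older exponent of the boundary ($\bar\alpha=1$ for balls). Unless stated otherwise, $C,C_0,C_1$ are positive constants determined by $n,\lambda,\Lambda,q,\alpha,\bar\alpha$. Suprema and infima of measurable functions are essential ones, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $r>0$ let
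$$
\|h\|_{s,r,\Omega}=\sup_{x\in\Omega}\|h\|_{L^s(\Omega\cap B_r(x))},\qquad
[h]_{\alpha,r,\Omega}=\sup_{x\in\overline\Omega}\,[h]_{\alpha,\Omega\cap B_r(x)},
$$
where $[\,\cdot\,]_{\alpha,\omega}$ is the H\"older seminorm on $\omega$. With $\beta_s=(1-n/s)^{-1}$ and $\gamma_s=(2-n/s)^{-1}$, the size of the coefficients at scale $r$ is
$$
m(r)=[A]_{\alpha,r,\Omega}^{1/\alpha}+\|b_1\|_{L^\infty(\Omega)}+[b_1]_{\alpha,r,\Omega}^{1/(1+\alpha)}
+\|b_2\|_{q,r,\Omega}^{\beta_q}+\|c\|_{q,r,\Omega}^{\gamma_q},
$$
and the numbers $r_0=r_0(\ld,\Omega)$ and $M=M(\ld,\Omega)$ are
\be\label{defM}
r_0=\sup\bigl\{r>0:\ r\,(r_\Omega^{-1}+m(r))\le1\bigr\},\qquad M=m(r_0).
\ee
Here $r_\Omega$ is a scale at which $\partial\Omega$ is almost flat (see Section~\ref{sec-ext}). For a ball, $r_{B_R}=c(n)R\le R$.

\section{Main results. The case of a ball}\label{sec-main}

The following statement is \cite[Theorem 2.1]{SS}.

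\begin{thm}\label{thm1}
Let $\Omega=B_R$, let $\ld$ satisfy \eqref{ell}, \eqref{smooth}, \eqref{sign}, and let $f\in L^q(B_R)$.

(i) If $v$ satisfies \eqref{sub}, then
$$
\sup_{B_R}\frac vd\le C_0\,e^{C_0MR}\,R^{1-\frac nq}\,\|f^+\|_{L^q(B_R)}.
$$

(ii) Problem \eqref{dir} has exactly one solution, and
$$
R^{-1}\|u\|_{L^\infty(B_R)}+\|\nabla u\|_{L^\infty(B_R)}+R^\alpha[\nabla u]_{\alpha,B_R}
\le C_0\,e^{C_0MR}\,R^{1-\frac nq}\,\|f\|_{L^q(B_R)}.
$$
\end{thm}

The exponential dependence on $MR$ is sharp \cite[Proposition 4.1]{SS}. A gradient bound of this kind was first obtained by Le Balc'h \cite{LeB}, for $A=I$, $b_1=0$ and bounded data.

The proof in \cite{SS} tests the equation against the first eigenfunction of the adjoint operator in a larger domain. This bounds the normal derivative at one boundary point, and a global Harnack inequality for $u/d$ then spreads the bound over $\Omega$. The argument requires an optimized version of the boundary Harnack inequality of \cite{RSS}, an optimized interior Harnack inequality, an upper bound for the first eigenvalue (proved by blow-up), and a Green formula for functions of low regularity. The recent paper \cite{SS3}, which takes its Harnack inequality from \cite{SS4}, follows the same scheme, and we know of no other proof.

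We use none of these four ingredients. Instead we prove the next theorem directly. Theorem~\ref{thm1} then follows from the local Schauder estimate.

\begin{thm}\label{thm2}
Let $\Omega$ be any bounded open set, let $\ld$ satisfy \eqref{ell}, \eqref{rough}, \eqref{sign}, and let $f\in L^p(\Omega)$. Suppose that $r,K,\ell>0$ are such that
$$
r^{1-\frac nq}\,\|b_1+b_2\|_{q,r,\Omega}\le K,
$$
and that each point of $\Omega$ lies within distance $\ell$ of a point $y$ with $B_r(y)\cap\Omega=\emptyset$. If $v$ satisfies \eqref{sub}, then
$$
\sup_\Omega v\le e^{C\ell/r}\,r^{2-\frac np}\,\|f^+\|_{p,r,\Omega},\qquad C=C(n,\lambda,\Lambda,q,K).
$$
\end{thm}

Here is the idea. Extend $v^+$ by zero and let $S$ be its supremum. Up to the error $f^+$, the function $S-v^+$ is a nonnegative supersolution in all of $\rn$. Its infimum is $0$, and it equals $S$ outside $\Omega$. By the weak Harnack inequality, its infimum over a ball of radius $r$ grows by at most a fixed factor when the ball is moved by $r$. About $\ell/r$ moves take the ball out of $\Omega$, and this bounds $S$.

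Both parts of this argument have precedents. Cabr\'e \cite{Ca} proved his improved Alexandrov--Bakelman--Pucci estimate by applying the weak Harnack inequality to $\sup v-v$, in a single ball which reaches outside the domain. Extending a supersolution by a constant is the device behind \cite[Theorem 8.26]{GT}. Chains of balls whose radius is adapted to the coefficients were used in \cite{SS2} to optimize the Harnack constant. Our observation is that Cabr\'e's argument, run along such a chain, already gives the optimal constant. The passage from the $L^\infty$ bound to the $C^{1,\alpha}$ bound is the usual rescaling, as in \cite{SS}.

\begin{rem}\label{remopen}
It is asked in \cite[Remark 2.2]{SS} whether the optimized $L^\infty$ bound holds when $A$ is only bounded and uniformly elliptic. Theorem~\ref{thm2} shows that it does. Indeed, let $r_b,M_b$ be the numbers \eqref{defM} for the operator $\Delta+(b_1+b_2)\cdot\nabla$ in $B_R$. Taking $r=r_b/2$, $K=1$, $\ell=2R$ and using Lemma~\ref{lemr} below, we get
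$$
\sup_{B_R}v\le C_0\,e^{C_0M_bR}\,R^{2-\frac np}\,\|f^+\|_{L^p(B_R)}.
$$
\end{rem}

Section~\ref{sec-ext} states the extensions of Theorem~\ref{thm1} to general domains and to a spectral hypothesis. Sections~\ref{sec-aux} and~\ref{sec-proof} contain the complete proof of Theorems~\ref{thm1} and~\ref{thm2}. Section~\ref{sec-proofext} and the appendix are needed only for the extensions.

\section{Further definitions and extensions to general domains}\label{sec-ext}

Let $\Omega$ be a bounded $C^{1,\bar\alpha}$ domain, with inradius $R=\max_{\overline\Omega}d$ and geodesic diameter $D\ge2R$. We fix a number $r_\Omega>0$ with the following property. Each boundary point is the origin of orthonormal coordinates in which, inside the cylinder $\{|x'|<4r_\Omega,\ |x_n|<4r_\Omega\}$, the domain is given by $x_n>\varphi(x')$, where
\be\label{chart}
\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad r_\Omega^{\bar\alpha}\,[\nabla\varphi]_{\bar\alpha}\le1/120.
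\ee
The number called $r_\Omega$ in \cite{SS} has this property. Define $r_*$ and $M_*$ as in \eqref{defM}, with $m$ replaced by
$$
m_*(r)=[A]_{\alpha,r,\Omega}^{1/\alpha}+\|b_1+b_2\|_{q,r,\Omega}^{\beta_q}.
$$

\begin{thm}\label{thm3}
Let $\ld$ satisfy \eqref{ell}, \eqref{rough}, \eqref{sign}, with $A\in C^\alpha(\overline\Omega)$. Let $f\in L^q(\Omega)$ and $N_*=(r_\Omega^{-1}+M_*)R$.

(i) If $v$ satisfies \eqref{sub}, then $\ \sup_\Omega(v/d)\le e^{C_0N_*}R^{1-\frac nq}\|f^+\|_{L^q(\Omega)}$.

(ii) If \eqref{smooth} also holds and $N=(r_\Omega^{-1}+M)R$, then the unique solution of \eqref{dir} satisfies
$$
\frac{\|u\|_{L^\infty(\Omega)}}{R}+\frac{\|\nabla u\|_{L^\infty(\Omega)}}{N}
+\frac{R^\alpha[\nabla u]_{\alpha,\Omega}}{N^{1+\alpha}}
\le e^{C_0N_*}R^{1-\frac nq}\|f\|_{L^q(\Omega)}.
$$
\end{thm}

This corresponds to \cite[Theorem 3.1]{SS}, with the inradius in place of $D$.

\begin{rem}
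In \cite[Theorem 3.1(ii)]{SS} the H\"older seminorm is bounded with the first power of $r_\Omega^{-1}+M$. The correct power is $1+\alpha$, as in \cite[Theorem 2.1]{SS3}. To see this, let $n\ge3$, $q=\infty$, $\Omega=B_1$ and $h=2-(1+|x|^2)^{-1/2}$, which is subharmonic. For $\ld_j=\Delta-j^2(\Delta h/h)(jx)$ and $u_j=(1-|x|^2)h(jx)$, we have $M_*=0$, $M\le Cj$ and $|\ld_ju_j|\le C$, while $[\nabla u_j]_{\alpha,B_1}\ge j^{1+\alpha}/C$ for large $j$.
\end{rem}

The sign condition can be replaced by a spectral one. Let $0<\kappa\le D$, and let $\hat\Omega$ be a bounded domain containing the $\kappa$-neighbourhood of $\Omega$. Suppose that $\ld$ satisfies \eqref{ell} and \eqref{rough} in $\hat\Omega$. We write $\lambda_1(-\ld,\hat\Omega)$ for the principal Dirichlet eigenvalue, which has a positive continuous eigenfunction (see \cite{Ch}). Define $\hat r_0$ and $\hat M$ as in \eqref{defM}, with $r_\Omega$ replaced by $\kappa$ and $m$ by
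$$
\hat m(r)=\|b_1\|_{q,r,\hat\Omega}^{\beta_q}+\|b_2\|_{q,r,\hat\Omega}^{\beta_q}+\|c\|_{p,r,\hat\Omega}^{\gamma_p}.
$$
The next statement contains \cite[Theorems 2.3 and 3.3(i)--(ii)]{SS}.

\begin{thm}\label{thm4}
Suppose in addition that $\lambda_1(-\ld,\hat\Omega)\ge0$ and that \eqref{smooth} holds in $\Omega$. Let $f\in L^q(\Omega)$ and $\mu=M+\hat M+r_\Omega^{-1}+\kappa^{-1}$.

(i) If $v$ satisfies \eqref{sub}, then $\ \sup_\Omega(v/d)\le e^{C_0\mu D}D^{1-\frac nq}\|f^+\|_{L^q(\Omega)}$.

(ii) Problem \eqref{dir} has exactly one solution, and
$$
D^{-1}\|u\|_{L^\infty(\Omega)}+\|\nabla u\|_{L^\infty(\Omega)}+D^\alpha[\nabla u]_{\alpha,\Omega}
\le e^{C_0\mu D}D^{1-\frac nq}\|f\|_{L^q(\Omega)}.
$$
If $\Omega=B_R$, $\hat\Omega=B_{R+\kappa}$ with $\kappa\le R$, and \eqref{smooth} holds in $\hat\Omega$, one may take instead $\mu=M(\ld,\hat\Omega)+\kappa^{-1}$.
\end{thm}

\section{Auxiliary results}\label{sec-aux}

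\subsection{Two classical local estimates}

The first is the interior De Giorgi--Moser estimate; see \cite[Theorems 8.17 and 8.18]{GT}, and \cite{Tr} for unbounded coefficients.

\begin{thmA}
Let $\ld$ satisfy \eqref{ell} and \eqref{rough} in $B_4$, let $g\in L^p(B_4)$, and let $0\le w\in H^1(B_4)$. There are $\eps\in(0,1]$ and $C$, depending only on $n,\lambda,\Lambda,q$ and an upper bound for the norms in \eqref{rough}, such that:

(a) if $\ld w\le g$ in $B_4$, then $\|w\|_{L^\eps(B_3)}\le C\bigl(\inf_{B_1}w+\|g\|_{L^p(B_4)}\bigr)$;

(b) if $-\ld w\le g$ in $B_4$, then $\sup_{B_1}w\le C\bigl(\|w\|_{L^\eps(B_3)}+\|g\|_{L^p(B_4)}\bigr)$.
\end{thmA}

The second is the local Schauder estimate; see \cite[Section 5.5]{Mo} and \cite[Section 8.11]{GT}. Its hypotheses say only that the boundary charts and the coefficients have bounded norms in unit balls.

\begin{thmB}
Let $\Omega$ be a bounded $C^{1,\bar\alpha}$ domain with $r_\Omega\ge1$. Assume \eqref{ell}, \eqref{smooth}, $m(1)\le1$ and $f\in L^q(\Omega)$. Then any solution of \eqref{dir} belongs to $C^{1,\alpha}(\overline\Omega)$ and, for each $x\in\Omega$,
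$$
\|u\|_{C^{1,\alpha}(\Omega\cap B_{1/2}(x))}\le C\bigl(\|u\|_{L^\infty(\Omega\cap B_1(x))}+\|f\|_{L^q(\Omega\cap B_1(x))}\bigr).
$$
\end{thmB}

\subsection{Scaling and uniformly local norms}

Passing from $u(x)$ to $u(rx)$ replaces $A,b_i,c,f$ by $A(rx)$, $rb_i(rx)$, $r^2c(rx)$, $r^2f(rx)$, and divides all lengths by $r$. The new norms of $b_i$ and $f$ at scale $1$ are $r^{1-n/q}\|b_i\|_{q,r,\Omega}$ and $r^{2-n/s}\|f\|_{s,r,\Omega}$, and the new value of $m(1)$ is $rm(r)$. So if $r\le r_\Omega$ and $rm(r)\le1$, Theorem~B gives
\be\label{schauder}
r\|\nabla u\|_{L^\infty(\Omega)}+r^{1+\alpha}[\nabla u]_{\alpha,\Omega}
\le C\bigl(\|u\|_{L^\infty(\Omega)}+r^{2-\frac nq}\|f\|_{L^q(\Omega)}\bigr).
\ee
(For points at least $r/2$ apart, the H\"older quotient is controlled by the gradient bound.) We also record that
\begin{gather}
r^{-n/p}\|h\|_{p,r,\Omega}\le Cr^{-n/q}\|h\|_{q,r,\Omega}\le C\|h\|_{L^\infty(\Omega)},\label{holder}\\
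\|h\|_{L^s(\Omega\cap B_{4r}(x))}\le C\|h\|_{s,r,\Omega}\qquad(x\in\rn,\ s\ge1).\label{cover}
\end{gather}
The first line is H\"older's inequality. The second holds because $\Omega\cap B_{4r}(x)$ is covered by $C(n)$ balls of radius $r$ centred in $\Omega$.

\begin{lem}\label{lemr}
Every $r<r_0$ satisfies $r\le r_\Omega$ and $rm(r)\le1$. Moreover, $r_0^{-1}\le C(r_\Omega^{-1}+M)$. The same is true with $(r_*,r_\Omega,m_*,M_*)$ or $(\hat r_0,\kappa,\hat m,\hat M)$ in place of $(r_0,r_\Omega,m,M)$.
\end{lem}

\begin{proof}
The first assertion holds because $m$ is nondecreasing. Next, $m(2r)\le Cm(r)$ for $r\le r_\Omega/4$. For the Lebesgue norms this is \eqref{cover}. For the H\"older seminorms, join $y,z\in\Omega\cap B_{2r}(x)$ by a path in $\Omega$ of length at most $2|y-z|$, and cut it into eight equal arcs. (In a ball the segment will do; in general use Lemma~\ref{lemgeo}(b).) Hence either $r_0>r_\Omega/4$, or
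$$
1<2r_0\bigl(r_\Omega^{-1}+m(2r_0)\bigr)\le Cr_0(r_\Omega^{-1}+M).
$$
The proof for $r_*$ and $\hat r_0$ is the same.
\end{proof}

\subsection{Extension of subsolutions by zero}

Part (a) of the next lemma is a standard form of Kato's inequality. Part (b) is the reduction used in the proof of \cite[Theorem 8.1]{GT}. Set
$$
\ld_0u=\dv(A\nabla u)+(b_1+b_2)\cdot\nabla u.
$$

\begin{lem}\label{lemext}
Assume \eqref{ell}, \eqref{rough} and $f\in L^p(\Omega)$, and let $v$ satisfy \eqref{sub}. Let $V$ and $g$ be the extensions of $v^+$ and $f^+$ by zero. Then, however the coefficients are extended outside $\Omega$:

(a) $-\ld V\le g$ in $\rn$;

(b) if \eqref{sign} holds, then also $-\ld_0V\le g$ in $\rn$.
\end{lem}

\begin{proof}
Note that $V\in H^1(\rn)$. Let $0\le\eta\in C_c^\infty(\rn)$ and $\theta=\min(V/\delta,1)$, where $\delta>0$. We test \eqref{sub} with $\eta\theta\in H^1_0(\Omega)$.\footnote{No regularity of $\partial\Omega$ is needed. Test with $\min(\eta\theta,\zeta_j^+)$, where $\zeta_j\in C_c^\infty(\Omega)$ and $\zeta_j\to\eta\theta$ in $H^1$. These functions vanish on $\{v\le0\}$, so only $v^+\in H^1_0(\Omega)$ enters the integrals, and we may pass to the limit.} Dropping the term $\eta A\nabla V\cdot\nabla\theta\ge0$, we get
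$$
\int_\Omega\theta\bigl[(A\nabla V+b_1V)\cdot\nabla\eta-(b_2\cdot\nabla V+cV)\eta\bigr]
\le\int_\Omega g\eta+\int_{\{0<V<\delta\}}\eta\,|b_1|\,|\nabla V|.
$$
As $\delta\to0$, the last integral tends to $0$ and $\theta\to\chi_{\{V>0\}}$. Since $\nabla V=0$ a.e.\ on $\{V=0\}$, this proves (a). For (b), observe that
$$
\langle\ld V-\ld_0V,\eta\rangle=\int_\Omega\bigl[c\,\eta V-b_1\cdot\nabla(\eta V)\bigr]\le0,
$$
because \eqref{sign} extends by density to the nonnegative function $\eta V\in H^1_0(\Omega)$.
\end{proof}

\section{Proofs of the $L^\infty$ and $C^{1,\alpha}$ estimates (Theorems \ref{thm1} and \ref{thm2})}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By scaling we may assume $r=1$; then $\ell\ge1$. Set $A=\lambda I$ and $b_1=b_2=0$ outside $\Omega$, and let $V,g$ be as in Lemma~\ref{lemext}. By \eqref{cover}, Theorem~A applies to $\ld_0$ in every ball $B_4(x)$, $x\in\rn$, with the same constants, and
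$$
k:=\sup_{x\in\rn}\|g\|_{L^p(B_4(x))}\le C\|f^+\|_{p,1,\Omega}.
$$
By Lemma~\ref{lemext}(b) and Theorem~A(b), $S=\sup V$ is finite. The function $w=S-V$ satisfies
$$
w\ge0\ \text{ and }\ \ld_0w\le g\ \text{ in }\rn,\qquad\inf_\Omega w=0,\qquad w=S\ \text{ outside }\Omega.
$$
Put $I(x)=k+\inf_{B_1(x)}w$. If $|x-y|\le1$, then $B_1(y)\subset B_3(x)$, so Theorem~A(a) gives
\be\label{step}
I(y)\le k+C\|w\|_{L^\eps(B_3(x))}\le C_1I(x),
\ee
with $C_1\ge1$. Given $x\in\Omega$, choose $y$ with $|x-y|\le\ell$ and $B_1(y)\cap\Omega=\emptyset$. Iterating \eqref{step} along the segment from $x$ to $y$, we obtain
$$
S\le I(y)\le C_1^{\ell+1}I(x).
$$
Since $\inf_{x\in\Omega}I(x)=k$, it follows that $S\le C_1^{\ell+1}k\le e^{C\ell}\|f^+\|_{p,1,\Omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $r=r_0/2$. By Lemma~\ref{lemr}, we have $r\le r_\Omega\le R$, $rm(r)\le1$ and $R/r\le C(1+MR)$. In view of \eqref{holder}, Theorem~\ref{thm2} applies with $K=C$ and $\ell=2R$, and shows that \eqref{sub} implies
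\be\label{linfty}
\sup_\Omega v\le e^{CR/r}\,r^{2-\frac nq}\,\|f^+\|_{L^q(\Omega)}.
\ee
For $f=0$ this is the maximum principle. The lower order terms of $\ld$ are compact from $H^1_0$ to $H^{-1}$, so \eqref{dir} is uniquely solvable by the Fredholm alternative. Applying \eqref{linfty} to $\pm u$ and then using \eqref{schauder}, we find
$$
r^{-1}\|u\|_{L^\infty(\Omega)}+\|\nabla u\|_{L^\infty(\Omega)}+r^\alpha[\nabla u]_{\alpha,\Omega}
\le e^{CR/r}\,r^{1-\frac nq}\,\|f\|_{L^q(\Omega)}.
$$
Since $r\le R$ and $(R/r)^\alpha\le e^{R/r}$, this proves (ii).

For (i), let $U$ solve \eqref{dir} with right-hand side $f^+$. By the maximum principle, $v\le U\le d\,\|\nabla U\|_{L^\infty(\Omega)}$, and we apply (ii) to $U$.
\end{proof}

\section{Proofs of the extensions (Theorems \ref{thm3} and \ref{thm4})}\label{sec-proofext}

\begin{proof}[Proof of Theorem \ref{thm3}]
(ii) By Lemmas~\ref{lemr} and~\ref{lemgeo}(a), we have $r_\Omega\le R$, and Theorem~\ref{thm2} applies with $r=r_*/2$, $K=1$ and $\ell=3R$. As above, \eqref{dir} is uniquely solvable, and
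$$
\|u\|_{L^\infty(\Omega)}\le e^{CN_*}R^{2-\frac nq}\|f\|_{L^q(\Omega)}.
$$
It remains to use \eqref{schauder} with $r=r_0/2$, for which $1\le R/r\le CN$.

(i) By Lemma~\ref{lemext}(b), $-\ld_0v^+\le f^+$ in $\Omega$. Hence $v\le U\le d\,\|\nabla U\|_{L^\infty(\Omega)}$, where $U\in H^1_0(\Omega)$ solves $-\ld_0U=f^+$. Part (ii) applies to $\ld_0$, with $N=N_*$, and gives the result.
\end{proof}

For the spectral theorem, a multiple of the principal eigenfunction takes the place of the constant $S$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $r=\frac16\min\{r_0,\hat r_0\}$; for the last assertion of the theorem, take instead $r=\frac16\min\{r_0(\ld,\hat\Omega),\kappa\}$. Lemma~\ref{lemr}, \eqref{holder} and the monotonicity of $m(r)$ with respect to the domain give, in both cases,
$$
r\le r_\Omega,\qquad 6r\le\kappa\le D,\qquad rm(r)\le1,\qquad r\hat m(r)\le C,\qquad r^{-1}\le C\mu.
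$$
It suffices to prove \eqref{linfty} with $D$ in place of $R$, since the rest of the proof of Theorem~\ref{thm1} then applies unchanged. By scaling we may assume $r=1$.

Let $V,g,k$ be as before. By Lemma~\ref{lemext}(a) and Theorem~A(b), $V$ is bounded. Let $\phi>0$ be the principal eigenfunction in $\hat\Omega$, so that $\ld\phi\le0$. Set $t=\sup_\Omega V/\phi$ and $w=t\phi-V$. As $\phi$ is continuous and positive on $\overline\Omega$, the number $t$ is finite and
$$
w\ge0\ \text{ and }\ \ld w\le g\ \text{ in }\hat\Omega,\qquad\inf_\Omega w=0,\qquad w=t\phi\ \text{ in }\hat\Omega\setminus\Omega.
$$
Pick $z\in\Omega$ with $z_1>\sup_{x\in\Omega}x_1-1$, and let $y=z+2e_1$. Then $B_1(y)\cap\Omega=\emptyset$. Each $x\in\Omega$ is joined to $y$, through $z$, by a path of length at most $D+3$ whose $4$-neighbourhood lies in $\hat\Omega$. We iterate \eqref{step} along this path, with $\ld$ in place of $\ld_0$, and take the infimum over $x$. This gives
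$$
\inf_{B_1(y)}t\phi\le e^{CD}k.
$$
Next we iterate \eqref{step} in the opposite direction for the supersolution $t\phi$, and use Theorem~A(a) once more at $x$. For every $x\in\Omega$ we get
$$
\|V\|_{L^\eps(B_3(x))}\le\|t\phi\|_{L^\eps(B_3(x))}\le e^{CD}k.
$$
Theorem~A(b) now yields $\sup V\le e^{CD}k\le e^{CD}\|f^+\|_{L^q(\Omega)}$, as required.
\end{proof}

\section{Appendix}

We check the two geometric facts used for general domains.

\begin{lem}\label{lemgeo}
Let $\Omega$ and $r_\Omega$ be as in Section~\ref{sec-ext}.

(a) If $r\le r_\Omega$ and $\nu$ is the outer unit normal at $\xi\in\partial\Omega$, then $B_r(\xi+2r\nu)\cap\Omega=\emptyset$ and $B_r(\xi-2r\nu)\subset\Omega$.

(b) Any $y,z\in\Omega$ with $|y-z|<r_\Omega$ are joined by a path in $\Omega$ of length at most $2|y-z|$.
\end{lem}

\begin{proof}
By \eqref{chart}, in each chart we have $|\nabla\varphi(x')|\le1/120$ and $|\varphi(x')|\le|x'|/120$ for $|x'|<r_\Omega$. This gives (a).

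For (b), we may assume that the segment $[y,z]$ contains a point $\xi\in\partial\Omega$, and we use the chart at $\xi$. The map $\Psi(x)=(x',x_n-\varphi(x'))$ and its inverse are $\frac{121}{120}$-Lipschitz on $\{|x'|<r_\Omega\}$. The points $\Psi(y)$ and $\Psi(z)$ lie in the convex set $\{|x'|<r_\Omega,\ 0<x_n<2r_\Omega\}$, which $\Psi^{-1}$ maps into $\Omega$. The image under $\Psi^{-1}$ of the segment between them is the required path.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} X. Cabr\'e, On the Alexandroff--Bakelman--Pucci estimate and the reversed H\"older inequality for solutions of elliptic and parabolic equations, \emph{Comm. Pure Appl. Math.} 48 (1995), 539--570.

\bibitem{Ch} M. Chicco, Some properties of the first eigenvalue and the first eigenfunction of linear second order elliptic partial differential equations in divergence form, \emph{Boll. Un. Mat. Ital.} (4) 5 (1972), 245--254.

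\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{LeB} K. Le Balc'h, Exponential bounds for gradient of solutions to linear elliptic and parabolic equations, \emph{J. Funct. Anal.} 281 (2021), 109094.

\bibitem{Mo} C. B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{RSS} F. Rend\'on, B. Sirakov and M. Soares, Boundary weak Harnack estimates and regularity for elliptic PDE in divergence form, arXiv:2207.13679.

\bibitem{SS2} B. Sirakov and Ph. Souplet, The V\'azquez maximum principle and the Landis conjecture for elliptic PDE with unbounded coefficients, \emph{Adv. Math.} 387 (2021), 107838.

\bibitem{SS} B. Sirakov and Ph. Souplet, Elliptic regularity estimates with optimized constants and applications, arXiv:2411.19367.

\bibitem{SS4} B. Sirakov and Ph. Souplet, Differential Harnack inequalities and maximum principles of Morel--Oswald type for elliptic PDE in divergence form, arXiv:2609.12967.

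\bibitem{SS3} B. Sirakov and Ph. Souplet, Sharp gradient bounds for uniformly elliptic PDE, eigenvalue asymptotics, and the Landis conjecture, arXiv:2609.15821.

\bibitem{Tr} N. S. Trudinger, Linear elliptic operators with measurable coefficients, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 27 (1973), 265--308.

\end{thebibliography}

\end{document}
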